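# A Short Proof of Gornet's Theorem on Isospectral Riemannian Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet proved that two compact quotients of a strictly nonsingular nilpotent Lie group are isospectral if they have the same central lattice and isospectral quotient nilmanifolds. We prove this theorem from the heat kernel and the uniqueness of invariant measures, without Kirillov theory or the theorems of Moore and Wolf.

## §1 Introduction

For a closed Riemannian manifold $M$, write $\operatorname{spec}(M)$ for the eigenvalues of the Laplacian on functions, listed with multiplicity. Manifolds with the same list are called *isospectral*. Each isospectral pair shows that the features in which its members differ cannot be recovered from the eigenvalues.

Sunada's method [S] and its extension by DeTurck and Gordon [DG] give many such pairs, all of which are also isospectral on forms. Gornet [Gt1, Theorem 3.2] found a construction that is free of this restriction, extending work of Gordon and Wilson [GW] on Heisenberg manifolds. It lifts isospectrality from $G/Z$ to $G$, where $G$ is a strictly nonsingular nilpotent Lie group of any step and $Z$ is its center. She used it to produce pairs [Gt1] and continuous families [Gt3] of nilmanifolds that are isospectral on functions but not on one-forms, and to study the marked length spectrum [Gt2].

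The purpose of this note is to give a simpler proof of that theorem in its full generality. The only earlier proof known to us is the original one, which decomposes $L^2(\Gamma\backslash G)$ into irreducible representations and computes multiplicities. Here we twist the heat trace by a central element $z$ and split it according to the conjugacy classes of $G$. On the term of a noncentral class, the twist acts by a positive factor that is multiplicative in $z$. This factor is bounded, so it equals $1$. The noncentral terms therefore cancel when the nilmanifold is compared with its quotient, and they never have to be evaluated.

**Table I: Ingredients of the Two Proofs**

| Step | Proof in [Gt1] | Present proof |
|---|---|---|
| Decomposition | Kirillov's classification of irreducible representations | Heat kernel as a sum over $\Gamma$ |
| Use of strict nonsingularity | Moore–Wolf criterion for square integrability [MW] | Uniqueness of the invariant measure on a conjugacy class |
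| Dependence on $\Gamma$ | Moore–Wolf occurrence and multiplicity theorem [MW] | Integral of a constant over $\Gamma\backslash G$ |

Both proofs identify the functions on the quotient nilmanifold with the functions invariant under the center, and both use that the spectrum determines the volume.

Several of the ideas used below come from earlier work. Grouping a heat trace by conjugacy classes is the method of the Selberg trace formula, applied to isospectrality in [S] and [DG]. The description of strict nonsingularity by conjugacy classes is in [Gt3, 2.10–2.11]. The closest calculation we know is that of Bauer, Furutani and Iwasaki, reproduced in [BFIL, §3], which splits the sub-Laplacian heat trace of a two-step nilmanifold by central characters. It uses an explicit heat kernel and the fact that all commutators are central, whereas our argument needs neither. Finally, Lemma 3.4 is an analogue of a familiar fact about finite groups: if $(G,Z)$ is a Camina pair, then the irreducible characters that are nontrivial on $Z$ vanish outside $Z$ (see [L, §2]).

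Section 2 fixes notation and states the standard facts that we need. Section 3 contains the theorem and its proof.

## §2 Background and Notation

Let $G$ be a connected, simply connected nilpotent Lie group with center $Z$ and left invariant metric $g$. Let $\Gamma$ be a cocompact, discrete subgroup, and give $M=\Gamma\backslash G$ the induced metric. Because $G$ is unimodular, the Riemannian measure $dm$ on $M$ is invariant under the right action of $G$, and the Laplacian is

$$\Delta=-\sum_i E_i^2 \tag{2.1}$$

for any orthonormal basis $\{E_i\}$ of the Lie algebra.

The center $Z$ is a vector group, $L=\Gamma\cap Z$ is a lattice of full rank in $Z$, and the image $\bar\Gamma$ of $\Gamma$ in $\bar G=G/Z$ is cocompact and discrete [CG, Chapter 5]. Give $\bar G$ the left invariant metric $\bar g$ for which $G\to\bar G$ is a Riemannian submersion. The *quotient nilmanifold* of $M$ is $\bar M=(\bar\Gamma\backslash\bar G,\bar g)$.

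Right translation by a central element is also a left translation. Hence the flat torus $T=Z/L$ acts on $M$ by isometries. The action is free, and its orbits are the fibers of $M\to\bar M$. Each fiber is isometric to $T$, so

$$\operatorname{Vol}(M)=\operatorname{Vol}(T)\operatorname{Vol}(\bar M). \tag{2.2}$$

On any closed Riemannian manifold $N$, the heat kernel at time $t>0$ is the uniformly convergent sum

$$K_t(m,m')=\sum_j e^{-t\lambda_j}\varphi_j(m)\varphi_j(m'), \tag{2.3}$$

where $\{\varphi_j\}$ is an orthonormal basis of real eigenfunctions with eigenvalues $\lambda_j$. The *heat trace* $\theta_N(t)=\sum_j e^{-t\lambda_j}$ and the spectrum determine each other. They also determine the volume, since $\theta_N(t)\sim(4\pi t)^{-\dim N/2}\operatorname{Vol}(N)$ as $t\to0$. See [C, Chapter VI].

The heat kernel of $(G,g)$ is positive and continuous [C, Chapter VIII]. By left invariance it has the form $(x,y)\mapsto p_t(x^{-1}y)$, where $p_t$ depends only on $(G,g)$ and $t$. The usual formula for a Riemannian covering [D] gives the heat kernel of $M$ as

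$$K_t(\Gamma x,\Gamma y)=\sum_{\gamma\in\Gamma}p_t(x^{-1}\gamma y). \tag{2.4}$$

The last fact we need is the uniqueness of Haar measure on a homogeneous space.

**Proposition 2.5** (see [F, §2.6]). *Let $H$ be a closed subgroup of $G$. Any two nonzero $G$-invariant Borel measures on $G/H$ that are finite on compact sets are positive multiples of each other.*

We apply this with $H$ the centralizer of an element of a conjugacy class $C$. The equivariant bijection $G/H\to C$ is continuous and $G/H$ is $\sigma$-compact, so it takes compact sets to compact sets and Borel sets to Borel subsets of $G$. The conclusion of Proposition 2.5 therefore holds for nonzero conjugation invariant Borel measures on $G$ that are concentrated on $C$ and finite on compact sets.

## §3 A Short Proof of the Isospectrality Theorem

**Definition 3.1** ([Gt1]). The group $G$ is *strictly nonsingular* if the equation $xax^{-1}a^{-1}=z$ has a solution $a\in G$ whenever $x\notin Z$ and $z\in Z$.

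The equation can be rewritten as $axa^{-1}=xz^{-1}$. The condition thus says that $Cz=C$ for every noncentral conjugacy class $C$ of $G$ and every $z\in Z$.

**Theorem 3.2** (Gornet [Gt1]). *Suppose that the simply connected nilpotent Lie group $G$ is strictly nonsingular, and fix any left invariant metric on it. For $i=1,2$, let $\Gamma_i$ be a cocompact, discrete subgroup, let $M_i=\Gamma_i\backslash G$, and let $\bar M_i$ be the quotient nilmanifold. If*

$$\Gamma_1\cap Z=\Gamma_2\cap Z\qquad\text{and}\qquad \operatorname{spec}(\bar M_1)=\operatorname{spec}(\bar M_2),$$

*then $\operatorname{spec}(M_1)=\operatorname{spec}(M_2)$.*

**Remark.** If $G$ is abelian, the first hypothesis says that $\Gamma_1=\Gamma_2$. We may therefore assume that $G$ has step $k\ge2$. In [Gt1] the quotient is taken by the last nontrivial term $G^{(k-1)}$ of the lower central series $G=G^{(0)}\supset G^{(1)}\supset\cdots$. This is the same quotient as ours. Indeed, Definition 3.1, applied to a noncentral $x\in G^{(k-2)}$, gives $Z\subset G^{(k-1)}$, and the reverse inclusion always holds.

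*Proof of Theorem 3.2.* Fix $t>0$ and one cocompact, discrete subgroup $\Gamma$, with notation as in Section 2. For $z\in Z$ put

$$F(z)=\int_M K_t(m,mz)\,dm .$$

This function is continuous and $L$-periodic, hence bounded. Its value at the identity is $F(e)=\theta_M(t)$.

Insert (2.4) and group the elements of $\Gamma$ by their conjugacy classes in $G$. Since all terms are positive, we get $F=\sum_C F_C$, where $C$ runs over the countably many classes that meet $\Gamma$, and

$$F_C(z)=\int_M\ \sum_{\gamma\in\Gamma\cap C}p_t(x^{-1}\gamma xz)\,dm,\qquad m=\Gamma x.$$

The inner sum depends only on $m$, because conjugation by $\Gamma$ preserves $\Gamma\cap C$.

**Lemma 3.3.** *The mean value of $F$ over $T$ is $\theta_{\bar M}(t)$.*

**Lemma 3.4.** *If $C$ is noncentral, then $F_C$ is constant on $Z$.*

Assume the lemmas for the moment. The central classes that meet $\Gamma$ are the single points $\ell\in L$. For these the integrand is $p_t(\ell z)$, which is independent of $m$. By Lemma 3.4,

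$$F(z)=\operatorname{Vol}(M)\sum_{\ell\in L}p_t(\ell z)+b,$$

where $b$ is finite and independent of $z$. Subtract the mean value of $F$ from $F(e)$. The constant $b$ cancels, and Lemma 3.3 and (2.2) give

$$\theta_M(t)=\theta_{\bar M}(t)+\operatorname{Vol}(\bar M)\left(\operatorname{Vol}(T)\sum_{\ell\in L}p_t(\ell)-\int_Z p_t(z)\,dz\right). \tag{3.5}$$

Here $dz$ is the Riemannian measure on $Z$.

The expression in parentheses depends only on $(G,g)$, $L$ and $t$. The quantities $\theta_{\bar M}(t)$ and $\operatorname{Vol}(\bar M)$ depend only on $\operatorname{spec}(\bar M)$ and $t$. The hypotheses therefore give $\theta_{M_1}(t)=\theta_{M_2}(t)$ for all $t>0$, so $M_1$ and $M_2$ are isospectral. It remains to prove the two lemmas.

*Proof of Lemma 3.3.* Let $(R_z\varphi)(m)=\varphi(mz)$. Since $T$ acts by isometries, $R_z$ preserves each eigenspace $V_\lambda$ of $\Delta$. By (2.3),

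$$F(z)=\sum_\lambda e^{-t\lambda}\operatorname{tr}(R_z|_{V_\lambda}),$$

uniformly in $z$. The mean of $R_z$ over $T$ is the projection onto the $T$-invariant functions. Hence the mean of $F$ is $\sum_\lambda e^{-t\lambda}\dim V_\lambda^T$, where $V_\lambda^T$ is the invariant part of $V_\lambda$.

The $T$-invariant functions are the pullbacks of functions on $\bar M$. Choose the basis in (2.1) to extend an orthonormal basis of the Lie algebra of $Z$. The central basis vectors annihilate pullbacks, and the others project to an orthonormal basis for $\bar g$. So $V_\lambda^T$ is the pullback of the $\lambda$-eigenspace of $\bar M$, and the mean of $F$ is $\theta_{\bar M}(t)$. ∎

*Proof of Lemma 3.4.* For $z\in Z$, define a nonzero Borel measure $\mu_z$ on $G$ by

$$\int_G f\,d\mu_z=\int_M\ \sum_{\gamma\in\Gamma\cap C}f(x^{-1}\gamma xz)\,dm$$

for Borel functions $f\ge0$. Then $\mu_z$ is the translate of $\mu_e$ by $z$, and $F_C(z)=\int p_t\,d\mu_z$. The measure $\mu_z$ has three properties.

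1. *It is concentrated on $C$.* Each point $x^{-1}\gamma xz$ lies in $Cz$, and $Cz=C$ by strict nonsingularity.

2. *It is conjugation invariant.* We have $a^{-1}(x^{-1}\gamma xz)a=(xa)^{-1}\gamma(xa)z$, and $m\mapsto ma$ preserves $dm$.

3. *It is finite on every compact set $A\subset G$.* Choose a compact set $D$ with $G=\Gamma D$. If $x\in D$ and $x^{-1}\gamma xz\in A$, then $\gamma$ lies in the finite set $\Gamma\cap DAz^{-1}D^{-1}$. So $\mu_z(A)$ is at most $\operatorname{Vol}(M)$ times the size of that set.

By Proposition 2.5, $\mu_z=c\,\mu_e$ for some $c=c(z)>0$. In other words, translation by $z$ multiplies $\mu_e$ by $c$. It follows that $\mu_{z^n}=c^n\mu_e$ for every integer $n$, positive or negative. Integrating $p_t$, we obtain

$$c^nF_C(e)=F_C(z^n)\le\max F<\infty\qquad\text{for all } n\in\mathbb Z .$$

Since $F_C(e)>0$, this forces $c=1$. Thus $F_C(z)=F_C(e)$. This proves Lemma 3.4, and with it Theorem 3.2. ∎

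Formula (3.5) can also be read in the opposite direction.

**Corollary 3.6.** *Let $G$, $M_i$ and $\bar M_i$ be as in Theorem 3.2, and assume only that $\Gamma_1\cap Z=\Gamma_2\cap Z$. Then $M_1$ and $M_2$ are isospectral if and only if $\bar M_1$ and $\bar M_2$ are isospectral.*

*Proof of Corollary 3.6.* By (2.2), either condition implies $\operatorname{Vol}(\bar M_1)=\operatorname{Vol}(\bar M_2)$. Then (3.5) gives $\theta_{M_1}-\theta_{M_2}=\theta_{\bar M_1}-\theta_{\bar M_2}$. ∎
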